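# Optimal Error Terms for the Termination Time of Polynomial VASS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal L(n)$ be the length of a longest computation of a vector addition system with states (VASS) whose counters start at $n$. When $\mathcal L$ is polynomially bounded, it is known to lie in $\Theta(n^k)$ for an integer $k$. We determine how closely $\mathcal L$ follows a single monomial. If the counters stay in $O(n^a)$, where $1\le a\le k$, then $\mathcal L(n)=cn^k+O(n^{k-1/(k+a)})$, and the exponent is optimal for all $k$ and $a$. We also find the optimal error for strongly connected VASS, again for all $k$ and $a$. It follows that $c$ is computable in nondeterministic linear space. Conversely, every positive real computable in nondeterministic sublinear space is the leading coefficient of a strongly connected quadratic VASS.

## 1 Introduction

A VASS is a finite automaton whose transitions add fixed integers to counters that must remain non-negative. VASS serve as abstractions of programs and of systems of many identical processes. The termination complexity $\mathcal L(n)$ measures the worst-case running time on inputs of size $n$.

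Brázdil, Chatterjee, Kučera, Novotný, Velan and Zuleger [2] proved two kinds of estimates for $\mathcal L$. For strongly connected VASS of linear complexity, they showed $\mathcal L(n)\sim cn$, where $c$ is the value of a linear program. Their proof gives an error of $O(\sqrt n)$. For a class that they call type (B), they showed $\mathcal L\in\Theta(n^k)$. The second estimate was later extended to all polynomial VASS [1, 15]. This paper extends the first, more precise estimate to all polynomial VASS, with the best possible error term.

**Our contribution.**

*Error terms.* Suppose that $\mathcal L\in\Theta(n^k)$ and that the counters stay in $O(n^a)$, where $1\le a\le k$. One can always take $a=k$. Then there is $c>0$ for which $|\mathcal L(n)-cn^k|$ is bounded as follows.

| Class of VASS | Error |
|---|---|
| arbitrary | $O(n^{k-1/(k+a)})$ |
| strongly connected, $a\ge2$ | $O(n^{k-1/(k+a-1)})$ |
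| strongly connected, $a=1$, $k\ge2$ | $O(n^{k-1/(k+1)})$ |
| strongly connected, $k=1$ | $O(\log n)$ |

Every entry is attained up to a constant factor, for all admissible $k$ and $a$ (Theorems 1–3).

*Leading coefficients.* The coefficient in [2] is rational. We show that $m$ bits of any leading coefficient can be computed in nondeterministic space $O(m)$, and that every positive real needing only space $o(m)$ occurs already in degree two (Theorem 4).

**Illustration of the results.** The concurrent system $\mathcal A_{csys}$ of [2, Figure 2] has complexity $\Theta(n^2)$. It is strongly connected and preserves the sum of its counters, so its complexity is $cn^2+O(n^{5/3})$. For strongly connected quadratic VASS of type (B), the exponent $5/3$ cannot be lowered, and $c$ can be $\sqrt2$ or $\pi$.

**Related work.**

*Results on VASS.* Leroux [12] showed that polynomiality is decidable in polynomial time. Zuleger [15] computed the exact degree for strongly connected VASS, and Ajdarów and Kučera [1] treated arbitrary VASS. Kučera, Leroux and Velan [11] located faster growth in the Grzegorczyk hierarchy. These works determine $\mathcal L$ at best up to a constant factor. Our Lemma 5(a,b) and the nested cycles of Lemma 7 recast the layered analysis of [1, 15], which descends from Kosaraju and Sullivan [10]. We prove them in the form needed here.

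*Sources of the techniques.* Comparing scales through graded dilations is standard for nilpotent groups, where Breuillard and Le Donne [3] obtained a power-saving error term for volume growth. Extracting a prescribed fraction of a path from boundedly many subpaths follows an idea of Burago [4]. The zero tests in Theorem 4 use complementary counters as in Lipton [13], and are validated by counting iterations as in [5]. Hochman and Meyerovitch [7] gave an analogous description by computability for entropies of subshifts.

## 2 Preliminaries

We write $|v|$ for the Euclidean norm, $\mu|_C$ for the vector $\mu$ with its entries outside $C$ set to zero, and $V\ominus W$ for the orthogonal complement of $W$ in $V$. Constants in $O(\cdot)$ may depend on the VASS. We use two classical results.

- **Hoffman's bound [8].** For a fixed feasible finite system of linear equations and non-strict inequalities, the distance of any point from the solution set is at most a constant times its largest violation of a constraint.
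- **The Stromquist–Woodall theorem [14].** Given $j$ non-atomic probability measures on an interval and $\alpha\in[0,1]$, some union of at most $j$ subintervals has measure $\alpha$ in each of them.

### 2.1 Syntax and semantics of VASS

A VASS $\mathcal A=(Q,T)$ has a finite set of states $Q$ and a finite set of transitions $T\subseteq Q\times\mathbb Z^d\times Q$. A configuration $px$ consists of a state $p$ and a vector $x\in\mathbb N^d$. A *computation* follows a path, adds the updates to the counters, and stays in $\mathbb N^d$. It remains executable if the initial counters are increased.

Let $U\in\mathbb Z^{d\times T}$ be the matrix of updates, with rows $U_i$, and let $F$ be the oriented incidence matrix. The *Parikh vector* $\#\pi\in\mathbb N^T$ counts the transitions of a path $\pi$, and $|\pi|$ is its length. The effect of $\pi$ is $U\#\pi$, and $F\#\pi$ depends only on its endpoints. A strongly connected component (SCC) may be a single state without transitions.

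We view counter values as numbers of tokens. The update $x\to y$ moves one token from $x$ to $y$.

### 2.2 Termination complexity of VASS

Let $\mathcal L(n)$ and $\mathcal C(n)$ be the suprema of the length and of the counter values, respectively, over computations starting with all counters at most $n$. We may assume that all counters start at exactly $n$. If every state is reachable from a state $o$ in the control graph, we may also assume that computations start in $o$, at the price of replacing $n$ by $n+O(1)$. We do this in the examples.

A VASS is *polynomial* if $\mathcal L$ is polynomially bounded. It has *type (B)* if it terminates and some function $px\mapsto w\cdot x+z(p)$, with all entries of $w$ positive, is non-increasing along transitions. Type (B) implies $\mathcal C\in O(n)$.

## 3 Linear Termination Time

For arbitrary linear VASS, the error bound $O(\sqrt n)$ is the case $k=1$ of Theorem 2 below. Here we show that it is attained, and that strong connectivity reduces it to a logarithm.

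**Theorem 1.**

(A) *Every strongly connected VASS of linear complexity satisfies $\mathcal L(n)=cn+O(\log n)$. One such VASS has $\mathcal L(n)=2n-\Theta(\log n)$.*

(B) *There is a VASS with $\mathcal L(n)=5n-\Theta(\sqrt n)$.*

**Proof of Theorem 1 (A).** By [2, Section 3], linear complexity implies that
$$c=\max\{\vec1\cdot\rho:\ \rho\ge0,\ U\rho\ge-\vec1,\ F\rho=0\}$$
is finite. Close the path of a computation into a cycle using at most $|Q|$ transitions. Its Parikh vector, divided by $n+O(1)$, is feasible. Hence $\mathcal L(n)\le cn+O(1)$.

Let $\rho$ be a rational optimal solution and $\nu$ a positive integer with $\nu\rho$ integral. Decompose $\nu\rho$ into cycles, and insert $j$ copies of each into a fixed cycle through all states. The result has length $jc\nu+O(1)$ and lowers each counter by at most $j\nu+C$, for a constant $C$.

For a small constant $\eta>0$, this cycle is executable with $j=\lfloor\eta x\rfloor$ whenever all counters are at least $x$ and $x$ exceeds a constant. It leaves all counters at least $x'=x-j\nu-C$ and has length $c(x-x')-O(1)$. On repetition $x$ decreases geometrically, so $\mathcal L(n)\ge cn-O(\log n)$.

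For the example, take two states with self-loops $(-2,1)$ and $(1,-2)$, respectively, joined in both directions by transitions $(-1,-1)$. Here $c=2$. A computation with $b$ changes of state and final counter sum $s$ has length $2n-s-b$. A stay in one state, together with the following change, at most halves the quantity "counter sum plus 4". Thus $s+4\ge(2n+4)/2^{b+1}$, and so $s+b=\Omega(\log n)$. ∎

**Proof of Theorem 1 (B).** Use counters $u,z,z'$. A state $o$ has loops $z\to u$ and $z'\to u$, and a zero transition to $p$. States $p$ and $q$ have loops $z\to z'$ and $z'\to z$, respectively, each of which also decrements $u$. Transitions between $p$ and $q$ subtract 2 from $u$.

Suppose that $r$ tokens are left in $z,z'$ on leaving $o$, and that there are $b$ changes between $p$ and $q$. The length is at most
$$2n-r+1+b+\min\{3n-r-2b,\ (b+1)r\}.$$
This is at most $3n+O(\sqrt n)$ if $r,b\le\sqrt n$, and at most $5n+1-\sqrt n$ otherwise. Keeping $\lceil\sqrt n\rceil$ tokens and changing state only when necessary gives length $5n-O(\sqrt n)$. ∎

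## 4 Polynomial Termination Time

**Results.** Let $1\le a\le k$ be integers. In the *general case* put $e=a$. In the *strongly connected case* put $e=\max(a-1,1)$.

**Theorem 2.** *In both cases, if $\mathcal L\in\Theta(n^k)$ and $\mathcal C\in O(n^a)$, then there is $c>0$ with*
$$\mathcal L(n)=cn^k+O\big(n^{k-1/(k+e)}\big).$$

**Theorem 3.** *In both cases, for all $k\ge2$ and $1\le a\le k$, there are $c>0$ and a VASS with $\mathcal C\in O(n^a)$ and*
$$\mathcal L(n)=cn^k-\Theta\big(n^{k-1/(k+e)}\big).$$
*For $a=1$ it is strongly connected and of type (B).*

Call $c$ *computable in space $S(m)$* if there are integers $c_m\ge0$ with $|2^mc-c_m|\le1$ and a nondeterministic Turing machine with the following behaviour. On input $1^m$ it uses at most $S(m)$ work cells, has an accepting run, and prints $c_m$ in binary on a write-only tape in every accepting run.

**Theorem 4.**

(A) *The leading coefficient of every polynomial VASS is computable in space $O(m)$.*

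(B) *For every $c>0$ computable in space $o(m)$, some strongly connected VASS of type (B) has $\mathcal L(n)\sim cn^2$.*

Part (B) covers $\sqrt2$ and $\pi$. Both have geometrically convergent rational series, and iterated sums, iterated products and quotients of integers are computable in logarithmic space [6].

**Intuition.** To prove Theorem 2, we convert a computation at scale $n$ into one at any other scale $N$, larger or smaller. We set aside $O(N/L)$ initial tokens and pump them into a reserve. We then cut the computation into $L^e$ epochs, short enough for the reserve to absorb the slow changes within each, and repeat each epoch $N/n$ times. Joining the repetitions causes errors, and repairing them costs a factor $L$ at each of $k$ levels of nesting. The construction therefore works when $L^{k+e}\le\min(n,N)$.

**Gradings.** Consider an SCC with transition set $T$. The *parts* of a set of transitions are the edge sets of its weakly connected components. Take positive integers $a_1,\dots,a_d$, called *degrees*, and a chain $T=T_1\supseteq\dots\supseteq T_{h+1}=\emptyset$ with $h\ge0$.

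Put $V_0=\mathbb R^T$ and $V_s=\{0\}$ for $s>h+1$. For $1\le s\le h+1$, let $V_s$ consist of the vectors $\mu$ with
$$F\mu=0,\qquad \operatorname{supp}\mu\subseteq T_s,\qquad U_i(\mu|_C)=0\ \text{ for all $i$ with $a_i<s$ and all parts $C$ of }T_{s-a_i}.\tag{1}$$
Each part of $T_{j+1}$ lies in a part of $T_j$, so summing equations shows $V_{s+1}\subseteq V_s$. These data form a *grading of height $h$* if each $V_s$, $1\le s\le h$, contains a vector $\mu_s$ that is positive on $T_s$. We take $\mu_s$ integral.

The *dilation* $D_\lambda$ multiplies $V_s\ominus V_{s+1}$ by $\lambda^s$. For $r\ge1$ put $\|v\|_r=|D_{1/r}v|$. If a linear form $\varphi$ vanishes on $V_{j+1}$, then
$$|\varphi(v)|=O(r^j\|v\|_r).\tag{2}$$
This applies to $U_i$ with $j=a_i$, and to the length with any $j\ge h$.

A path is *$n$-tame*, with constant $K\ge1$, if

- each of its subpaths changes counter $i$ by at most $Kn^{a_i}$, and
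- it has at most $Kn^s$ transitions outside $T_{s+1}$, for $1\le s\le h$.

The next two lemmas are proved in the appendix. The first supplies gradings and reserves. The second is the main technical step.

**Lemma 5.** *For every SCC of a polynomial VASS and all positive integers $b_1,\dots,b_d$, there is a grading with $a_i\ge b_i$ and the following properties.*

(a) *Computations in the SCC that start with counter $i$ in $O(n^{b_i})$, for all $i$, keep it in $O(n^{a_i})$ and follow $n$-tame paths with a uniform constant.*

(b) *For every $K$ there is $K'$ such that, for each state $p$ and integer $R\ge1$, some computation leads from $p(K'R^{b_i})_i$ to $px$ with $x_i\ge KR^{a_i}$. If $h\ge1$, its length is at least $R^h$.*

(c) *Suppose all $b_i=1$. For every $K$ there is $K'$ such that, for each state $p$ and integers $N\ge R\ge1$, some computation leads from $p(N+K'R)_i$ to $px$, where $x_i\ge N+KR$ if $a_i=1$, and $x_i\ge KNR^{a_i-1}$ otherwise.*

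**Lemma 6 (Rescaling).** *Fix a grading of height $h$ and a tameness constant. There is $R_0$ such that the following holds. Let $\pi$ be $n$-tame, and let $Y$ be the convex hull of the Parikh vectors of its prefixes.*

(a) *Every $y\in Y$ satisfies $\|y\|_n=O(1)$.*

(b) *Let $N\ge R\ge R_0$ be integers and let $E\ge1$. Put*
$$\lambda=N/n,\qquad L=N/R,\qquad m=\min(n,N),\qquad \theta=EL^h/m.$$
*If $\theta\le1$, there is a path $\pi'$ with the same endpoints as $\pi$ such that*
$$\|\#\pi'-D_\lambda\#\pi\|_R=O(\theta),$$
*and the Parikh vector of every prefix of $\pi'$ differs from a point of $D_\lambda Y$ by a negligible vector.*

Here *negligible* means of the form $v+v'$ with $\|v\|_R=O(1)$ and $\|v'\|_N=O(1/E)$.

**Proof of Theorem 2.** A path can traverse only finitely many sequences of SCCs. For each sequence, apply Lemma 5 to the first SCC with all $b_i=1$, and to each later SCC with the degrees of its predecessor. Concatenating the computations of Lemma 5(b) shows that all heights are at most $k$ and all degrees are at most $a$.

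Let $n,N$ be large. In the notation of Lemma 6, choose
$$R=\lceil Nm^{-1/(k+e)}\rceil,\qquad E=L^e.$$
Then $\sqrt N\le R\le N$ and $EL^k\le m$. We claim that, for a constant $K_0$,
$$\mathcal L(N+K_0R)\ge\lambda^k\mathcal L(n)-O(R^k).\tag{3}$$

*Rescaling within one SCC.* Take a longest computation with initial counters $n$. Let $\pi$ be its portion in one SCC, entered with counters $x$, and let $\pi'$ be given by Lemma 6. If $\varphi$ vanishes on $V_{j+1}$, where $1\le j\le k$, then for $y\in Y$,
$$\varphi(D_\lambda y)-\lambda^j\varphi(y)=\sum_{s<j}(\lambda^s-\lambda^j)\,O(n^s)=O(N^j/m)=O(R^j).$$
By convexity, $x+Uy\ge0$ on $Y$. Together with (2), this gives for every prefix $\sigma$ of $\pi'$
$$\lambda^{a_i}x_i+U_i\#\sigma\ge-O\big(R^{a_i}+N^{a_i}/E\big).\tag{4}$$
For the whole path it gives
$$U_i\#\pi'=\lambda^{a_i}U_i\#\pi+O(R^{a_i}),\qquad |\pi'|=\lambda^k|\pi|+O(R^k).\tag{5}$$

*The case $e=a$.* Here $N^{a_i}/E\le R^{a_i}$. Suppose that the new computation enters the SCC with counter $i$ at least $\lambda^{b_i}x_i+K'R^{b_i}$. Lemma 5(b) raises it to at least $\lambda^{b_i}x_i+KR^{a_i}$, where $K$ can be made arbitrarily large by increasing $K'$.

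If $a_i>b_i$, then $\lambda^{a_i}x_i=O(N^{a_i}/n)=O(R^{a_i})$. So in all cases the counter is now at least $\lambda^{a_i}x_i+(K-O(1))R^{a_i}$. By (4), $\pi'$ is executable.

Follow $\pi'$ by the original transition into the next SCC, and let $\tilde x$ be the original counter vector after that transition. By (5) and $\lambda\le R$, the new counter is at least $\lambda^{a_i}\tilde x_i+(K-O(1))R^{a_i}$. This is the entry condition for the next SCC. Choosing the constants backwards along the sequence and summing the lengths proves (3).

*The case $e=a-1$.* There is only one SCC, and $x_i=n$. For $a_i=1$, (4) requires the initial value $N+O(R)$. For $a_i\ge2$, it requires $O(NR^{a_i-1})$, because $\lambda^{a_i}n\le R^{a_i}$ and $E\ge L^{a_i-1}$. Lemma 5(c) provides these values, and (5) proves (3).

*Passing to the limit.* Put $f(n)=\mathcal L(n)/n^k$, which is bounded. Given large $n,n'$, let $\eta=\min(n,n')^{-1/(k+e)}$ and $N=\lfloor(1-4K_0\eta)n'\rfloor$. Then $R\le4\eta n'$, so $N+K_0R\le n'$. Monotonicity and (3) give $f(n')\ge f(n)-O(\eta)$.

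The same holds with $n$ and $n'$ exchanged. Hence $f$ converges to some $c$, and $|f(n)-c|=O(n^{-1/(k+e)})$. Since $\mathcal L\in\Omega(n^k)$, we have $c>0$. ∎

**Proof of Theorem 3.** We build a VASS that moves tokens back and forth through a buffer $z_a$. Enlarging the buffer and reversing the direction both use resources that could otherwise prolong the computation.

*Notation.* A *pair* $p$ consists of two counters $p,p'$, and $|p|=p+p'$. The program **for $p$ do $S$** repeats "$p\to p'$; $S$" any number of times, and then repeats "$p'\to p$; $S$" any number of times. If $S$ is a single update, each repetition is one self-loop.

The pair permits at most $2|p|$ repetitions. It always permits $|p|$, and it permits $2|p|$ if $p'=0$ on entry. A list of pairs denotes nested loops, and the empty list denotes $S$ itself. Sequencing and choice use zero transitions between fresh states.

*Construction.* Put $\ell=k-a$. We use single counters $u,y$ and the pairs named below. For $a\ge2$ define:

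- $W_\ell$: either **for $x_1$ do** $z_a\to z_a'$, or **for $x_2$ do** $z_a'\to z_a$.
- $S_\ell$: either **for $w_1,\dots,w_{a-1}$ do** $x_1\to x_2$, or the same with $x_2\to x_1$.
- $W_{j-1}$, for $1\le j\le\ell$: **for $q_j$ do** [optionally ($v_j\to v_j'$; $S_j$); then $W_j$].
- $S_{j-1}$, for $1\le j\le\ell$: **for $w_0$ do** $v_j'\to v_j$.

The self-loop steps of $W_\ell$ are called *core steps*.

For $a=1$, omit $W_\ell$ and $S_\ell$, and replace each of the two loops of $W_{\ell-1}$ by a two-state gadget that can be entered and left at either state. The two states have self-loops $z_1\to z_1'$ and $z_1'\to z_1$, respectively. A *switch* between them performs $v_\ell\to v_\ell'$. All four transitions also perform that loop's transfer in $q_\ell$, and all count as core steps.

The pairs $w_j$, and also $z_1$ when $a=1$, are called *rented*. A hub state offers the following *actions*, each of which ends at the hub.

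- *Work:* decrement $u$, run $W_0$, and then run $K$ consecutive copies of **for $p_1,\dots,p_{k-2},g$ do** the zero update.
- *Service:* decrement $u$ and run $S_0$.
- *Grow$_j$*, for $1\le j<a$: decrement $u$, then **for $z_j$ do** increment $z_{j+1}$.
- *Supply*, if $a\ge2$: decrement $y$, then **for $p_1,\dots,p_{a-2}$ do** increment $x_1$.
- *Return:* move one token from a counter of a rented pair to $g$.

The constant $K$ is chosen below. This VASS is strongly connected, and we put $u_0=n$. For the general case with $a\ge2$, add an initial state with loops $z_1\to u$ and $z_1'\to u$ and a zero transition to the hub, and put $u_0=3n$.

Induction gives $|z_j|=O(n^j)$. For $a\ge2$ we also have
$$|x_1|+|x_2|\le X:=4n+n(4n)^{a-2}.$$
All other counters are $O(n)$, so $\mathcal C\in O(n^a)$. For $a=1$ the sum of the counters never increases, which together with (6) below gives type (B).

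*Accounting.* A work action has at most $P$ core steps, where $P=2X(4n)^\ell$ for $a\ge2$ and $P=(4n)^\ell$ for $a=1$. Write its actual number as $P-\delta$. Let $r$ be the current number of rented tokens. Then $r$ never increases, and $r+|g|=\gamma n$ for a constant $\gamma$.

The other steps of $W_0$ number $O((r+1)n^{k-2})$, independently of $K$. The $K$ final programs take at most $2K(4n)^{k-2}(\gamma n-r)+O(n^{k-2})$ steps. Put
$$\Lambda=P+2K\gamma n(4n)^{k-2}.$$
For large $K$, a work action therefore has length at most $\Lambda-\delta-rn^{k-2}+O(n^{k-2})$.

Service and grow actions have length $O(n^{k-1})$ independently of $K$, hence at most $\Lambda-n^{k-1}$ for large $K$. All remaining steps total $O(n^{k-1})$.

Define $c$ by $u_0\Lambda=cn^k+O(n^{k-1})$. A computation with $u_0-b$ work actions has length at most
$$cn^k-bn^{k-1}-\sum\delta-n^{k-2}\sum r+O(n^{k-1}),\tag{6}$$
where the sums range over its work actions.

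*The leading coefficient is $c$.* Fix a small $\varepsilon>0$ and prepare as follows.

1. If there is an initial state, leave $\lceil\varepsilon n\rceil$ tokens in the pair $z_1$.
2. Use boundedly many work actions to empty the primed counters of the pairs $p_j,q_j,x_j,g$.
3. Return all but $\lceil\varepsilon n\rceil$ tokens of each rented pair, and perform all supply actions.
4. Perform grow$_j$ exactly $\lceil\varepsilon n\rceil$ times, for $j=1,\dots,a-1$ in turn.

Now $|z_a|=\Omega_\varepsilon(n^a)$. Perform work actions with full loops, reversing the flow in $z_a$ when its source has too few tokens.

For $a\ge2$, a reversal is needed once per $\Omega_\varepsilon(n)$ executions of $W_\ell$. It moves all tokens between $x_1$ and $x_2$ in $O_\varepsilon(1)$ calls of $S_\ell$, during which we let $W_\ell$ do nothing. For $a=1$, one switch is needed per $\Omega_\varepsilon(n)$ core steps.

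Call $S_{j-1}$ before $W_{j-1}$ whenever $v_j<n/2$. This restores at least $\varepsilon n$ tokens. By descending induction on $j$, each execution of $W_{j-1}$ uses $O_\varepsilon(1)$ tokens of $v_j$, and only $O_\varepsilon(1)$ service actions are needed in total. The length is thus at least $(c-O(\varepsilon))n^k-o(n^k)$. With (6), this gives $\mathcal L(n)\sim cn^k$.

*The loss is unavoidable.* Put $M=\eta n^{1-1/(k+e)}$ for a small constant $\eta>0$, and let $n$ be large. In particular $M^2\ge n$. Suppose that a computation has length at least $cn^k-Mn^{k-1}$. By (6),
$$b\le2M,\qquad \sum\delta\le2Mn^{k-1},\qquad \sum r\le2Mn.$$
Consider the suffix starting at work action number $\lceil n/2\rceil$. In it, $r\le4M$. It contains at least $n/3$ work actions, hence at least $Pn/3-\sum\delta=\Omega(n^k)$ core steps. We now bound this number from above, with constants independent of $\eta$.

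First, throughout the suffix,
$$|z_a|\le Z:=O(n^{a-e}M^e).$$
For $a=1$ this holds because $z_1$ is rented. For $a\ge2$, the final values satisfy $|z_{j+1}|\le2n+2b|z_j|$. Here $|z_1|=2n$ in the strongly connected case and $|z_1|\le b$ in the general case.

Next, let $J_j$ count the calls of $S_j$ in the suffix. For $a=1$, let $J_\ell$ count switches. Then $J_0\le2M$ and $J_{j+1}\le2n+8MJ_j$, so $J_\ell=O(M^{\ell+1})$.

If $a=1$, the suffix has $O(M^k+n^{k-1})$ stays in gadget states, each with at most $4M$ self-loop steps. It therefore has $O(\eta^{k+1}n^k)+o(n^k)$ core steps.

If $a\ge2$, the calls of $S_\ell$ move $O(J_\ell M^{a-1})=O(M^k)$ tokens. Call an execution of $W_\ell$ *long* if it has more than $4X/3$ core steps, and *short* otherwise. A long execution requires $|x_i|>2X/3$ for the pair it uses. So at least $X/3$ tokens must be moved between two long executions of opposite directions. The suffix thus splits into $O(1+M^k/X)$ stretches, in each of which all long executions have the same direction.

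In one stretch, the core steps of long executions exceed those of short ones by at most $Z$. A short execution with $s$ core steps contributes $2X-s\ge s/2$ to $\sum\delta$. Hence the number of core steps is at most
$$4\sum\delta+O\big((1+M^k/X)Z\big)=O(\eta^{k+e}n^k)+o(n^k).$$

In both cases a small $\eta$ gives a contradiction. So $\mathcal L(n)\le cn^k-\eta n^{k-1/(k+e)}$ for all large $n$. Theorem 2 gives the matching lower bound. ∎

**Proof of Theorem 4 (A).** Take $n=2^{2k(m+C)}$ for a large constant $C$. By Theorem 2, an integer nearest to $2^m\mathcal L(n)/n^k$ can serve as $c_m$. For $j=O(n^k)$, the statement $\mathcal L(n)\ge j$ can be verified in space $O(m)$ by guessing a computation step by step. Its negation can be verified in the same space, since nondeterministic linear space is closed under complement [9]. So we can guess $\mathcal L(n)$ and verify the guess. ∎

**Proof of Theorem 4 (B).** The VASS will have a rational base running time, and can earn extra steps by computing digits of $c$. An incorrect simulation will lose at least as many steps as it gains.

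*Digits.* Put $\omega(m)=c_{2m+6}-4c_{2m+4}+5\in\{0,\dots,10\}$. By telescoping, for every $m_0$,
$$c=q+\sum_{m\ge m_0}\omega(m)4^{-m-3},\tag{7}$$
where $q$ is rational and tends to $c$ as $m_0\to\infty$.

The last four bits of $c_{2m+6}$ and $c_{2m+4}$ determine $\omega(m)$. Encoding the work tape in counters gives a nondeterministic counter machine with zero tests that computes $\omega$. On input $m$, all its halting runs report $\omega(m)$ in their final state, and one of them has $2^{o(m)}$ steps.

Choose $m_0\ge4$ so that this run has at most $2^{m/2}$ steps for $m\ge m_0$, and so that $q\ge c/2$. One further lower bound on $m_0$ is imposed below. Write $q=4(1+\alpha)/\beta$ with positive integers $\alpha,\beta$.

*Instructions.* Four counters hold $4n$ *clock tokens*, classified as red or white and as left or right. Let $t$ be the number of red tokens, initially $2n$.

The *registers* are $s,s',x,y$ and the counters of the machine. Each register $r$ has a complement $\bar r$, which receives the opposite of every update of $r$. There are two more counters, $f$ and $u$.

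A hub state has two loops. One decrements $f$, adds $\alpha$ to $u$, and adds 2 to every complement. Thus $r+\bar r\le4n$ always holds. The other repaints a left red token white.

A *sweep* is a state whose entering transitions subtract $\beta$ from $u$. It has one loop for each colour, moving a clock token in a fixed direction. A computation has at most $qn/4$ sweeps, each with at most $4n$ loop steps.

An *instruction* is a rightward sweep followed by a leftward sweep. Its *deficit* $\delta$ is $8n$ minus its number of loop steps. We write register updates as formal sums and use four instructions.

- $\mathrm{red}(v)$: the red loop of the first sweep also applies $v$. This happens between $t-\delta$ and $t$ times.
- $\mathrm{all}(v)$: both loops of the first sweep apply $v$. This happens at least $4n-\delta$ times.
- $\mathrm{any}(v)$: each loop of the first sweep has one copy with $v$ and one without.
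- $\mathrm{zero}(r)$: the loops of the first sweep increment $r$, and those of the second decrement it. Since $r\le4n$, the values of $r$ before and after the instruction sum to at most $\delta$.

From the hub one can run the idle instruction $\mathrm{any}(0)$ and return. Alternatively, one can repaint a left red token and run a *session*:

1. For every register $r$, run $\mathrm{any}(-r)$; $\mathrm{zero}(r)$.
2. Run $\mathrm{all}(s)$.
3. Repeat some number $m\ge m_0$ of times: $\mathrm{any}(s'-2s)$; $\mathrm{zero}(s)$; $\mathrm{any}(s-s')$; $\mathrm{zero}(s')$; $\mathrm{red}(r_1)$. Here $r_1$ is the input counter of the machine.
4. Simulate the machine using $\mathrm{red}(r)$, $\mathrm{red}(-r)$ and $\mathrm{zero}(r)$, obtaining an output $\omega\le10$.
5. Run $\mathrm{red}(x)$; $\mathrm{any}(2y-x-s)$; $\mathrm{zero}(s)$; $\mathrm{red}(-y)$.
6. If $\omega>0$, repeat a cycle of length $\omega$ whose first transition subtracts 256 from both $x$ and $y$. The number of steps taken here is the *bonus*.

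Finally, add a zero transition from every other state to the hub, and delete unreachable states. The VASS is strongly connected. Giving $f$ a large weight and all other counters weight 1 yields a non-increasing function. With the upper bound below, this shows that the VASS has type (B).

*Upper bound.* Define
$$\sigma_m=4n\,2^{-m},\qquad \tau_m(t)=\max\{0,\min(t-\sigma_m,\,2\sigma_m-t)\},\qquad G(t)=\frac1{256}\sum_{m\ge m_0}\omega(m)\tau_m(t).$$
We claim that a session with total deficit $\Delta$ has bonus at most $G(t)+\Delta$.

After line 1 all registers are at most $\Delta$. After $j$ iterations of line 3, put $\xi_j=|s-\sigma_j|+2s'$. Then $\xi_0\le3\Delta$. The two $\mathrm{any}$ instructions of line 3 preserve $s+2s'$ and $s+s'$, respectively. If the two tests have deficits $\delta_1,\delta_2$, it follows that
$$\xi_{j+1}\le\tfrac12\xi_j+\tfrac32\delta_1+3\delta_2\le\tfrac12\xi_j+3\Delta.$$
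Hence $\xi_m\le6\Delta$. The update $2y-x-s$ in line 5 is therefore applied a number of times within $7\Delta$ of $\sigma_m$. After line 5 we have $x\le t-\sigma_m+8\Delta$ and $y\le2\sigma_m-t+16\Delta$. So the bonus is at most $\omega\,(\tau_m(t)+16\Delta)/256$.

If $\Delta\ge t/2$, this is at most $\Delta$, because $\tau_m(t)\le t$. Now suppose $\Delta<t/2$. Each machine register stays within $\Delta$ of $jt$, where $j$ is its number of simulated increments minus decrements. This is because every instruction changes the discrepancy by at most its own deficit. Thus $j$ is never negative, and a zero test with $j\ge1$ would have deficit at least $t-\Delta>\Delta$. The simulation is therefore correct, $\omega=\omega(m)$, and the claim follows.

Different sessions have different values of $t$. The function $G$ is 1-Lipschitz and supported in $[0,2n]$, and $\int\tau_m=\sigma_m^2/4$. By (7),
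$$\sum_tG(t)=(c-q)n^2+O(n).$$
The sweeps contain at most $qn^2-\sum\Delta$ loop steps. Only $O(n)$ steps are neither sweep loops nor bonus steps. Hence $\mathcal L(n)\le cn^2+O(n)$.

*Lower bound.* Fix $m_1\ge m_0$ and let $2^{m_1}$ divide $n$. Exhaust $f$, and use one idle instruction to move all clock tokens left. For $m_0\le m\le m_1$ and each integer $t\in(\sigma_m,2\sigma_m)$, in decreasing order of $t$, run a correct session with deficit zero. The registers suffice, since $(m+2^{m/2})t\le4n$. The bonus is at least $G(t)-10$.

Such a session uses at most $C2^{m/2}$ sweeps, with $C$ independent of $m_0$. All the sessions together use at most $4Cn\sum_{m\ge m_0}2^{-m/2}$ sweeps. We choose $m_0$ so large that this is at most $cn/16\le qn/8$. Spend the rest of $u$ on full idle instructions.

The length is at least $\big(q+\sum_{m=m_0}^{m_1}\omega(m)4^{-m-3}\big)n^2-O(n)$. Since $m_1$ is arbitrary and $\mathcal L$ is monotone, $\mathcal L(n)\sim cn^2$. ∎

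## 5 Conclusions

The worst possible deviation of $\mathcal L(n)$ from its leading term is now determined for every degree of time and counter growth, with and without strong connectivity. The description of the coefficients is not exact: Theorem 4 leaves open which reals of linear space complexity occur. It would also be interesting to compute the order of the error for an individual VASS.

# Technical Appendix

## A Induced gradings and nested cycles

Fix a grading of height $h\ge1$. Each part $C$ of $T_2$ carries the positive circulation $\mu_2|_C$, so it is strongly connected. Give $C$ the same degrees and the chain $(T_{s+1}\cap C)_s$, and let $V_s^C$ be the resulting spaces.

Put $H_0=\mathbb R^T$ and $H_s=\bigoplus_CV_s^C$ for $s\ge1$. For $s\ge1$, the equations of $H_s$ are those of $V_{s+1}$, except the ones with $a_i=s$. Summing them over parts gives the equations of $V_s$. Hence
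$$V_{s+1}\subseteq H_s\subseteq V_s.$$
In particular $\mu_{s+1}|_C\in V_s^C$, so each $C$ has a grading of height $h-1$.

Define the *slow* spaces $A_s=V_s\ominus H_s$ for $1\le s\le h$, and the *fast* spaces $B_s=H_s\ominus V_{s+1}$ for $0\le s<h$. They decompose $\mathbb R^T$ orthogonally. Write $v=v^A+v^B$ for the slow and fast components of $v$. Since $B_0=(\ker F)^\perp$, the $B_0$-component of a Parikh vector depends only on the endpoints of the path.

Let $D'_\lambda$ act by the induced dilation on each part of $T_2$, and as the identity outside $T_2$. Put $\|v\|'_r=|D'_{1/r}v|$. The map $D'_\lambda$ multiplies $H_s\ominus H_{s+1}=B_s\oplus A_{s+1}$ by $\lambda^s$, whereas $D_\lambda$ multiplies $A_s$ and $B_s$ by $\lambda^s$. Therefore
$$D_\lambda v=\lambda(D'_\lambda v)^A+(D'_\lambda v)^B,\qquad \|v^A\|_r=\|v^A\|'_r/r,\qquad \|v\|_r\le\|v\|'_r.\tag{8}$$

Take integer vectors $u_s\in V_s$ of bounded norm that are positive on $T_s$, and positive integers $R_1,\dots,R_h$, called *multiplicities*. We define a *round* $\rho$ and a *nested cycle* $\Gamma=\rho^{R_1}$ at any given state recursively. The round is an Euler tour of the multigraph $u_1$. Into it we insert, for each part $C$ of $T_2$, one nested cycle $\Gamma_C$ for $u_2|_C,\dots,u_h|_C$ and $R_2,\dots,R_h$. Then $\#\Gamma=\sum_sR_1\cdots R_s\,u_s$.

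**Lemma 7.**

(a) *If all $R_s=R$, then $\|\#\rho\|_R=O(1/R)$, and every prefix $\sigma$ of $\Gamma$ has $\|\#\sigma\|_R=O(1)$.*

(b) *Every prefix of $\Gamma$ changes counter $i$ by $O(\Pi_i)$, where $\Pi_i$ is the largest product of at most $a_i$ of the multiplicities.*

*Proof.* A prefix consists of at most $R_1$ full rounds, boundedly many single transitions, and boundedly many prefixes of cycles $\Gamma_C$. For (a), the bound on $\#\rho=\sum_sR^{s-1}u_s$ follows from $u_s\in V_s$. The bound on prefixes follows by induction on $h$ and (8). For (b), we have $U_iu_s=0$ for $s>a_i$, so the full rounds contribute $O(\Pi_i)$. Induction handles the rest. ∎

## B Proof of Lemma 5

If $T=\emptyset$, take $h=0$ and $a_i=b_i$. Otherwise we proceed in stages. At the start of stage $s$ we have a provisional grading of height $s$, with $T_s\ne\emptyset$ and $b_i\le a_i\le\max(b_i,s)$. It satisfies (b) and (c). Moreover, in the computations considered in (a):

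- each counter with $a_i<s$ stays in $O(n^{a_i})$;
- for $j<s$, there are $O(n^j)$ transitions outside $T_{j+1}$.

For $s=1$ take $a_i=b_i$. Property (b) follows by repeating a fixed cycle $R$ times, and (c) is trivial.

*The next layer.* Let $\mathcal K$ be the cone of vectors $\mu\ge0$ satisfying

- $F\mu=0$ and $\operatorname{supp}\mu\subseteq T_s$;
- $U_i(\mu|_C)=0$ for $a_i<s$ and all parts $C$ of $T_{s+1-a_i}$;
- $U_i\mu\ge0$ for $a_i=s$.

The Parikh vector of a computation violates these constraints by $O(n^s)$. For the second group, the $O(n^{s-a_i})$ transitions outside $T_{s+1-a_i}$ cut the path into subpaths within single parts, each of effect $O(n^{a_i})$. For the third group, the initial value of the counter is $O(n^s)$. By Hoffman's bound, the Parikh vector is within $O(n^s)$ of $\mathcal K$.

Choose an integer vector $\mu_{s+1}$ in the relative interior of $\mathcal K$, and let $T_{s+1}$ be its support. For each $i$ with $a_i=s$ and $U_i\mu_{s+1}>0$, *raise* $a_i$ to $s+1$.

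A linear form that is non-negative on $\mathcal K$ and zero at $\mu_{s+1}$ vanishes on $\mathcal K$. Hence transitions outside $T_{s+1}$ occur $O(n^s)$ times, and the counters whose degree remains $s$ stay in $O(n^s)$.

If $\mu_{s+1}=0$, stop with $h=s$. The length is then $O(n^s)$, so the counters with $a_i>s$ also stay in $O(n^{a_i})$. This proves (a). Otherwise $V_1,\dots,V_s$ are unchanged and $\mu_{s+1}\in V_{s+1}$, so we have a grading of height $s+1$.

*Preserving (b).* Take the nested cycle $\Gamma$ for $\mu_1,\dots,\mu_{s+1}$ with all multiplicities $R'=\kappa R$, where $\kappa$ is a large integer. Its length is at least $R^{s+1}$. By Lemma 7(b), a counter that was not raised changes by $O(R'^{\,a_i})$ along $\Gamma$.

A round has length $O(R'^{\,s})$ and increases each raised counter by at least $R'^{\,s}-O(R'^{\,s-1})\ge R'^{\,s}/2$. So a raised counter never falls more than $O(R'^{\,s})$ below its starting value, and it gains at least $R'^{\,s+1}/2$.

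First choose $\kappa$ for the desired gain. Then apply the previous instance of (b), with a sufficiently large constant, and execute $\Gamma$.

*Preserving (c).* Change the last multiplicity to $N'=R'+\lfloor\eta N\rfloor$, where $\eta>0$ is a small constant independent of $\kappa$.

- A counter of degree 1 fluctuates by $O(N')\le N+O(R')$. Its net change is $R'U_i\mu_1=O(R')$.
- A counter of degree $2\le j\le s$ changes by $O(N'R'^{\,j-1})$.
- A raised counter falls by at most $O(N'R'^{\,s-1})$, which for $s=1$ is at most $N+O(R')$. It gains at least $N'R'^{\,s}/2\ge\eta\kappa^sNR^s/2$.

The previous instance of (c), with a sufficiently large constant, covers these losses.

Finally, at stage $s$, property (b) gives computations of length at least $R^s$ from counters of size $O(R^{\max_i b_i})$. Since the VASS is polynomial, the process stops. ∎

## C Proof of Lemma 6

**Part (a).** Let $\sigma$ be a prefix of $\pi$ and let $0\le s\le h$. As in Appendix B, tameness shows that $\#\sigma$ violates each equation of $V_{s+1}$ in (1) by $O(n^s)$. Its distance from $V_{s+1}$ is therefore $O(n^s)$. Hence $\|\#\sigma\|_n=O(1)$, and convexity gives the claim. ∎

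Part (b) needs two tools. The first produces a prescribed fast displacement with almost no slow displacement.

**Lemma 8.** *Let $h\ge1$, let $p,q$ be states, and let $R\ge1$ be an integer. Suppose that $w=w^B$, that $\|w\|_R=O(1)$, and that the $B_0$-component of $w$ is that of a path from $p$ to $q$. Then some path $\gamma$ from $p$ to $q$ has $\|\#\gamma-w\|_R=O(1/R)$, and all its prefixes have $\|\cdot\|_R$-norm $O(1)$.*

*Proof.* Write $w=w_0+\sum_{s=1}^{h-1}R^sw_s$ with bounded $w_s\in B_s$. Fix a basis of $H_s$ consisting of integer vectors, and let $\lfloor\cdot\rfloor$ round coordinates down in that basis. For a large constant integer $\kappa$, the vectors
$$u_s^j=\lfloor jw_s\rfloor-\lfloor(j-1)w_s\rfloor+\kappa\mu_{s+1}\qquad(1\le j\le R)$$
are bounded integer vectors of $H_s$, positive on $T_{s+1}$.

In each part $C$ of $T_2$, concatenate the $R$ rounds for $(u_s^j|_C)_s$, $j=1,\dots,R$, with all multiplicities $R$. Insert these cycles into a fixed path $\zeta$ from $p$ to $q$ through all states. Lemma 7(a) and (8) bound the prefixes of the resulting path $\gamma$. Moreover,
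$$\#\gamma-w=(\#\zeta-w_0)+\sum_sR^{s-1}\big(\lfloor Rw_s\rfloor-Rw_s\big)+\kappa\sum_sR^s\mu_{s+1}.$$
Each term is $R^{j-1}$ times a bounded vector of some $V_j$, and so has norm $O(1/R)$. ∎

The second tool lets us repeat a sequence a fractional number of times.

**Lemma 9.** *Let $v_1,\dots,v_l\in\mathbb R^T$ and $\alpha\in[0,1]$. There is a union $I$ of $O(|T|)$ intervals of indices, with $|I|\le\alpha l$, such that $\sum_{j\in I}v_j-\alpha\sum_jv_j$ is a combination of $O(|T|)$ of the $v_j$ with coefficients in $[-1,1]$.*

*Proof.* Consider the function on $[0,l]$ that equals $v_j$ on $(j-1,j)$. Use the positive and negative parts of its coordinates, and the constant 1, as densities. Discard the zero measures, normalize the others, and apply the Stromquist–Woodall theorem. Let $I$ index the unit cells contained in the resulting set. Only $O(|T|)$ cells are partly covered. ∎

**Part (b).** We use induction on $h$. For $h=0$ the path is empty. Let $h\ge1$ and put $\theta'=\theta/L$. We will use
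$$\|v\|_R\le L^h\|v\|_N,\qquad \|v^B\|_R\le L^{h-1}\|v\|_N.\tag{9}$$

*Rescaling blocks.* Cut $\pi$ before and after each transition outside $T_2$. For $1\le s<h$, also cut after every $n^s$-th transition outside $T_{s+2}$. This gives $M=O(n)$ blocks $\beta_1,\dots,\beta_M$. Each block is either a single transition outside $T_2$ or an $n$-tame path in a part of $T_2$. Put
$$Y_j=D_\lambda\#(\beta_1\cdots\beta_j),\qquad g_j=D'_\lambda\#\beta_j.$$
Part (a) gives $\|Y_j\|_N=O(1)$ and $\|g_j\|'_N=O(1)$. By (8),
$$Y_j-Y_{j-1}=\lambda g_j^A+g_j^B,\qquad \|g_j^A\|_N=O(1/N).\tag{10}$$

Keep the transitions outside $T_2$ unchanged, and rescale the other blocks by induction, with the same $N,R,E$. We obtain paths $\beta'_j$ with $\|\#\beta'_j-g_j\|'_R=O(\theta')$. Hence
$$\|(\#\beta'_j-g_j)^B\|_R=O(\theta'),\qquad \|(\#\beta'_j-g_j)^A\|_R=O(\theta'/R).\tag{11}$$

For a prefix $\sigma$ of $\beta'_j$, the vector $\#\sigma$ differs negligibly from $D'_\lambda z$, where $z$ is a convex combination of Parikh vectors of prefixes of $\beta_j$. The difference $D_\lambda z-D'_\lambda z=(\lambda-1)(D'_\lambda z)^A$ has $\|\cdot\|_N$-norm $O(1/m)$, which is $O(1/E)$. Consequently,
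$$Y_{j-1}+\#\sigma\ \text{ differs negligibly from a point of }D_\lambda Y.\tag{12}$$

*Constructing a schedule.* Divide the blocks into $O(E)$ consecutive *epochs*, each with at most $2n/E$ blocks. For an epoch, list $\lfloor\lambda\rfloor$ copies of its whole interval of indices. Append the intervals given by Lemma 9 for its vectors $g_j^A$ and $\alpha=\lambda-\lfloor\lambda\rfloor$.

The list has $O(N/m)$ intervals and $O(N/E)$ blocks. By (9) and (10), the sum of $g_j^A$ over the list differs from the change of $Y_j^A$ across the epoch by $O(L^h/N)$ in $\|\cdot\|_R$.

Move a pointer in $\{0,\dots,M\}$ and maintain a *nominal position* $Z$, both initially zero. There are two kinds of moves.

- A *play* moves the pointer from $j-1$ to $j$ and adds $g_j$ to $Z$.
- A *jump* moves it from $j$ to $j'$ within one epoch and adds $(Y_{j'}-Y_j)^B$ to $Z$.

In each epoch, jump to each listed interval in turn and play it, and finally jump to the end of the epoch. In total there are $O(N)$ plays and $O(EN/m)$ jumps.

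With the pointer at $j$, we always have $Z^B=Y_j^B$. At the end of each epoch,
$$\|Z-Y_j\|_R=O(EL^h/N)=O(\theta).\tag{13}$$
Within an epoch, both $Z^A$ and $Y_j^A$ vary by $O(1/E)$ in $\|\cdot\|_N$. Hence $Z-Y_j$ is always negligible.

Split every jump into $\lceil L^{h-1}\rceil$ *substeps*. The first takes the change of state and the bounded $B_0$-component, and the remaining displacement is divided equally. By (9), each substep has $\|\cdot\|_R$-norm $O(1)$. During a jump, $Z$ differs negligibly from a point of the segment $[Y_j,Y_{j'}]\subseteq D_\lambda Y$.

Also insert a substep with zero displacement after every $\lceil1/\theta'\rceil$ plays, and one at the very end. The total number of substeps is
$$O(EL^{h-1}N/m+N\theta'+1)=O(N\theta').$$

*Constructing the path.* Follow the schedule, and let $\Delta$ be the Parikh vector of the path built so far minus $Z$. For a play of block $j$, append $\beta'_j$. For a substep with displacement $v$, append the path of Lemma 8 for $w=v-\Delta^B$. The $B_0$-component of $\Delta$ remains zero, so $w$ has the required $B_0$-component.

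After a substep, $\|\Delta^B\|_R=O(1/R)$. The constants here are not circular. If this norm is at most 1, then by (11) the next vector $w$ has norm at most a fixed constant. Apply Lemma 8 with that constant, and choose $R_0$ so large that its error is again at most 1. Thus $\|\Delta^B\|_R=O(1)$ after every move, and it is $O(1/R)=O(\theta)$ at the end.

Each play changes $\Delta^A$ by $O(\theta'/R)$ in $\|\cdot\|_R$, and each substep changes it by $O(1/R)$. So throughout,
$$\|\Delta^A\|_R=O(N\theta'/R)=O(\theta).$$

The resulting path $\pi'$ has the same endpoints as $\pi$. The bounds on $\Delta$, together with (13) for $j=M$, give $\|\#\pi'-D_\lambda\#\pi\|_R=O(\theta)$. For a prefix ending inside a play, the required estimate follows from (12), since $\Delta$ and $Z-Y_{j-1}$ are negligible. For a prefix ending inside a substep, it follows from the position of $Z$ and the prefix bound of Lemma 8. ∎
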